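\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\lagrange}{{\cal L}}
\newcommand{\K}{{\cal K}}
\newcommand{\Eh}{\hat E_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5cm}
\begin{center}
\Large \bf Several Gaugino Condensates and their Vacua
\\ in the Chiral and Linear Representation
\\ of the Dilaton
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
Modular invariant $N=1$ supergravity is considered with any number of gaugino
condensates, a Green--Schwarz term and a general K\"ahler potential for the
dilaton. The two representations of the dilaton have the same bosonic field
equations, the relative phases of the condensates being integration constants
in the linear one. We determine analytically where their common vacua lie. For
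threshold corrections given by the Dedekind function we prove the conjecture of
Cveti\v c et al.\ that the extrema lie on the boundary or on the symmetry axis
of the fundamental domain. Without Green--Schwarz term all minima in the moduli
are classified. If the dilaton also has its tree-level K\"ahler potential,
every minimum obeys the optimal bound $V\le-2m_{3/2}^2$. This excludes de~Sitter
vacua also when dilaton and moduli both break supersymmetry. Such vacua are
shown to exist once the thresholds may contain the $j$-function.
\end{abstract}
\end{titlepage}

\section{Introduction}

The low-energy limit of a four-dimensional heterotic string with $N=1$
supersymmetry contains the dilaton and the moduli of the internal space. The
dilaton can be placed in a chiral or in a linear multiplet [\ref{linear}]. A
potential for these fields is generated by gaugino condensation
[\ref{gaugino}], and its dependence on the moduli is restricted by target space
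modular invariance [\ref{filq}].

Gaida and L\"ust [\ref{gl}] compared the two representations for one
condensate, one overall modulus, the tree-level K\"ahler potential and no
Green--Schwarz term. They concluded that supersymmetry is broken in the same
way in both, and left several condensates for later work. The duality in the
presence of condensates was then established in superspace [\ref{bdqq}].
Bin\'etruy, Gaillard and Wu [\ref{bgw}] constructed the linear theory with
several condensates and a Green--Schwarz term. Giedt and Nelson [\ref{gn}]
proved the duality for a general superpotential in global supersymmetry and
removed an apparent discrepancy noted in [\ref{bgw}].

These results say that the two representations have the same vacua, but not
what the vacua are. The self-dual points $T=1$ and $T=e^{i\pi/6}$ can be
studied by local expansions [\ref{cfilq},\ref{lrw},\ref{kw}]. The rest of the
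fundamental domain, including the well-known minimum at $T\simeq1.2$, has been
explored numerically [\ref{filq},\ref{cfilq},\ref{num},\ref{npp}].
Cveti\v c, Font, Ib\'a\~nez, L\"ust and Quevedo [\ref{cfilq}] conjectured that
all extrema lie on the boundary of this domain or on its symmetry axis.
Counterexamples exist when the superpotential contains the $j$-function
[\ref{npp},\ref{lrw}]. For the standard thresholds of [\ref{gl},\ref{bgw}],
which contain only the Dedekind function, no proof seems to have been given.
There is a related gap for the vacuum energy. Leedom, Righi and Westphal
[\ref{lrw}] excluded de~Sitter minima with vanishing dilaton F-term and, for
the tree-level K\"ahler potential, de~Sitter minima at the self-dual points.
Minima at which both F-terms are non-zero are not covered by these theorems.

In this paper the four restrictions of [\ref{gl}] are dropped, and the common
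vacua of the two representations are located analytically. We prove the
conjecture of [\ref{cfilq}] for the Dedekind thresholds, with any number of
condensates, any Green--Schwarz coefficient and any dilaton K\"ahler potential.
The only condition is that the coefficient of the moduli F-terms is non-zero at
the extremum. Without Green--Schwarz term we obtain the complete list of minima
in the moduli. For the tree-level K\"ahler potential this list settles the
remaining de~Sitter case. The main tool is a differential equation for the
ratio $\Eh/\sqrt{E_4}$ of Eisenstein series, to which the maximum principle
applies. (A maximum principle on the same domain was used for a different
modular function in [\ref{iib}].) The duality itself is not claimed as new. It
is derived in the component form needed here.

Section 2 fixes the notation and section 3 proves the required properties of
modular functions. Section 4 gives the two representations and the map between
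them. The vacua are determined in section 5.


\section{Field Content and Symmetries}

The hidden sector consists of pure Yang--Mills factors $G_a$, $a=1,\dots,N$,
with $b_a=C(G_a)/8\pi^2>0$. The Green--Schwarz coefficient is denoted by
$\delta$, and the threshold corrections are proportional to $\ln\eta^2$
[\ref{loop}]. We use Planck units.

There are up to three moduli $T^I$ with K\"ahler potential
$-\sum_I n_I\ln(T^I+\bar T^I)$. Here $(n_I)$ is $(1,1,1)$, or $(2,1)$ or $(3)$
if moduli are identified, so that $\sum_I n_I=3$.

In the linear representation the dilaton is a real scalar $\ell>0$, which
contributes a smooth function $k(\ell)$ to the K\"ahler potential. We assume
positive kinetic terms, that is $k'>0$ and $1+\delta\ell>0$. The variable $Y$
and the function $\K$ of the chiral representation are defined by
\begin{equation}\label{legendre}
 \frac{dY}{d\ell}=-\frac{k'}{\ell},\qquad \K(Y)=k(\ell),
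 \qquad\mbox{so that}\qquad \K'=-\ell,\quad \K''=\frac{\ell}{k'} .
\end{equation}
At tree level $k=\ln\ell$ and $Y=1/\ell$.

The group $PSL(2,{\bf Z})$ acts on each $\tau=iT=x+iy$ in the usual way. Put
$\partial=\partial/\partial\tau$ and $\rho=e^{i\pi/3}$. The self-dual points
are $\tau=i$ and $\tau=\rho$. We use the following classical facts
[\ref{zagier}]. The Eisenstein series $E_2,E_4,E_6$ have real Fourier
coefficients, tend to $1$ for $y\to\infty$ and obey
\begin{equation}\label{ramanujan}
 \partial\ln\eta=\frac{\pi i}{12}E_2,\qquad
 \partial E_2=\frac{\pi i}{6}(E_2^2-E_4),\qquad
 \partial E_4=\frac{2\pi i}{3}(E_2E_4-E_6).
\end{equation}
Further $E_4^3-E_6^2=1728\,\eta^{24}$ and $j=E_4^3/\eta^{24}$. Up to modular
transformations $E_4$ vanishes only at $\rho$ and $E_6$ only at $i$, both to
first order. The function $\Eh=E_2-3/\pi y$ has weight two and therefore
vanishes at $i$ and $\rho$. By (\ref{ramanujan}),
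\begin{equation}\label{dE}
 \partial\Eh=\frac{\pi i}{6}(\Eh^2-E_4)+\frac{i}{y}\Eh,\qquad
 \bar\partial\Eh=\frac{3i}{2\pi y^2}.
\end{equation}

The potential will depend on a modulus through two real functions,
\begin{equation}
 \varphi=-\ln\left(2y|\eta|^4\right),\qquad
 P=4y^2|\partial\varphi|^2=\Big(\frac{\pi y}{3}\Big)^2|\Eh|^2 .
\end{equation}
Both are invariant under modular transformations and under $\tau\to-\bar\tau$.
From (\ref{ramanujan}) and (\ref{dE}) one finds, wherever $\Eh\ne0$,
\begin{equation}\label{dP}
 \partial\varphi=-\frac{\pi i}{6}\Eh,\qquad
 \partial P=(1-P+P\chi)\,\partial\varphi,\qquad
 \chi=\frac{E_4}{\Eh^2}.
\end{equation}
For several moduli we write
\begin{equation}
 \Phi=\sum_I n_I\,\varphi(\tau^I),\qquad \Pi=\sum_I n_I\,P(\tau^I).
\end{equation}
We also need the invariants
\begin{equation}
 \mu=\Big(\frac{\pi y}{3}\Big)^2|E_4|,\qquad
 \lambda=\Big(\frac{\pi y}{3}\Big)^3|E_6| .
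\end{equation}
The classical value $E_4(i)=3\Gamma(1/4)^8/(2\pi)^6$ gives
\begin{equation}
 \mu_0=\mu(i)=\frac{\Gamma(1/4)^8}{192\,\pi^4}=1.596\ldots
\end{equation}


\section{The Fundamental Domain}

It is enough to study $\varphi$ and $P$ on the closure of the half domain
\begin{equation}
 D=\{\,0<x<1/2,\ |\tau|>1\,\}.
\end{equation}
Its boundary consists of the corners $i$ and $\rho$ and of three open geodesic
segments. We call them the {\em axis} ($x=0$, $y>1$), the {\em edge} ($x=1/2$,
$y>\sqrt3/2$) and the {\em arc} ($|\tau|=1$, $0<x<1/2$). The axis corresponds
to real $T>1$.

\subsection{The Interior}

By (\ref{dP}) the gradients of $\varphi$ and $P$ are parallel where $\chi$ is
real. We show that this never happens in $D$.

Let $Q=\sqrt{E_4}$ be the branch that tends to $1$ for $y\to\infty$. It is
holomorphic and non-zero in a simply connected neighbourhood of
$\bar D\setminus\{\rho\}$, and it is positive on the axis, on the edge and at
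$i$. Define
\begin{equation}
 F=\frac{\Eh}{Q},\qquad J=\frac{E_6}{Q^3},\qquad\mbox{so that}\qquad
 \chi=F^{-2},\quad J^2=1-\frac{1728}{j}.
\end{equation}
From (\ref{dE}) one has $\bar\partial F=3i/(2\pi y^2Q)$, and (\ref{ramanujan})
gives
\begin{equation}\label{dlog}
 \partial\ln(y^2Q)=\frac{\pi i}{3}\Big(\Eh-\frac{E_6}{E_4}\Big)
 =\frac{\pi i}{3}\,Q\,(F-J).
\end{equation}
With $\Delta=4y^2\partial\bar\partial$ this yields the basic equation
\begin{equation}\label{pde}
 \Delta F=2\,(F-J).
\end{equation}

The source $J$ lies in a fixed quadrant. Indeed $j$ maps $D$ onto the lower
half plane, and the axis, the arc and the edge onto $(1728,\infty)$, $(0,1728)$
and $(-\infty,0)$. So $\im J^2<0$ in $D$, while $J^2$ is positive on the axis
and the edge and negative on the arc. Since $J\to1$ for $y\to\infty$,
\begin{equation}\label{Jsign}
\begin{aligned}
 \re J&>0\quad\mbox{in $D$, on the axis and on the edge},\\
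 \im J&<0\quad\mbox{in $D$ and on the arc}.
\end{aligned}
\end{equation}

The boundary conditions for $F$ follow from reflections. Near the axis and the
edge, the reflections $\tau\to-\bar\tau$ and $\tau\to1-\bar\tau$ respectively
send $F$ to $\bar F$. Near the arc one has
$\Eh(1/\bar\tau)=\bar\tau^2\,\overline{\Eh(\tau)}$ and
$Q(1/\bar\tau)=-\bar\tau^2\,\overline{Q(\tau)}$, where the sign is fixed at
$\tau=i$. This reflection sends $F$ to $-\bar F$. Hence $\re F$ vanishes on the
arc and is even across the axis and the edge. Likewise $\im F$ vanishes on the
axis and the edge and is even across the arc. Finally $F(i)=0$,
$F=O(|\tau-\rho|^{1/2})$ near $\rho$, and $F\to1$ uniformly for $y\to\infty$.
Thus $F$ is continuous on the compact set $\bar D\cup\{\infty\}$.

Suppose that $\re F\le0$ somewhere in $D$, on the axis or on the edge. Since
$\re F$ is $0$ on the closed arc and $1$ at infinity, its minimum is attained
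at such a point. By the reflection symmetry this is a minimum in a full
neighbourhood, so $\Delta\re F\ge0$ there. But (\ref{pde}) and (\ref{Jsign})
give $\Delta\re F<0$, a contradiction.

Suppose next that $\im F\ge0$ somewhere in $D$ or on the arc. Since $\im F$
vanishes on the rest of the boundary and at infinity, its maximum is attained
at such a point. There $\Delta\im F\le0$, whereas (\ref{pde}) and
(\ref{Jsign}) give $\Delta\im F>0$.

So $F$ obeys the same inequalities (\ref{Jsign}) as $J$. This includes the
known fact that $i$ and $\rho$ are the only zeros of $\Eh$ in $\bar D$. It also
gives the result we need:
\begin{equation}\label{key}
\begin{gathered}
 \im\chi>0\ \mbox{ in } D,\\
 \chi>0\ \mbox{ on the axis and the edge},\qquad \chi<0\ \mbox{ on the arc}.
\end{gathered}
\end{equation}

\subsection{The Boundary}

By reflection symmetry the gradient of $\varphi$ is tangent to each boundary
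segment, and we have just seen that it is non-zero there.

\medskip\noindent{\bf The edge.}
The level curve of $\varphi$ through a point of the edge crosses the edge
horizontally. Follow it into $D$. Along the curve
$\partial\varphi\,d\tau=i\,d\epsilon$ is imaginary, and $d\epsilon>0$ because
$\Eh=FQ>0$ on the edge. By (\ref{dP}) and (\ref{key}),
\begin{equation}\label{edge}
 dP=-2P\,\im\chi\;d\epsilon<0 .
\end{equation}
So near every point of the edge $P$ can be lowered at fixed $\varphi$.

\medskip
On the other two segments let $s$ be the hyperbolic length, oriented from
$\rho$ to $i$ on the arc and upwards on the axis. A dot denotes $d/ds$, and
$p=\dot\varphi$. Then $P=p^2$, and (\ref{dP}) becomes
\begin{equation}\label{riccati}
 2\dot p=1-P+P\chi=1-p^2\pm\mu ,
\end{equation}
with the upper sign on the axis and the lower sign on the arc. It follows that
the Hessian of $\varphi$ in an orthonormal frame has the eigenvalues
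$(1\pm\mu_0)/2$ at $i$. At $\rho$ both eigenvalues are $1/2$, because of the
symmetry of order three. Along both geodesics $\varphi$ is even about $i$, so
that $p=\ddot p=0$ there.

\medskip\noindent{\bf The axis.}
Put $t=2\pi y$, so that $d/ds=t\,d/dt$ and $p=tE_2/6-1$. The Fourier series of
$E_2$ gives
\begin{equation}
 \ddot p=\frac t6\Big(1-24\sum_{r\ge1}\sigma_1(r)\,w(rt)\Big),\qquad
 w(z)=(z^2-3z+1)\,e^{-z},
\end{equation}
where $\sigma_1$ is the divisor sum. Now $w'(z)=-(z-1)(z-4)e^{-z}$ is negative
for $z\ge2\pi$. The bracket therefore increases with $t$, and it vanishes at
$t=2\pi$. So $\ddot p>0$, and on the axis
\begin{equation}\label{axis}
 p>0,\qquad 2\dot p\ \mbox{ increases strictly from } 1+\mu_0
 \mbox{ to }\infty .
\end{equation}

\medskip\noindent{\bf The arc.}
Here $p>0$, since $p$ has no zero and starts from $0$ with $\dot p=1/2$.
Because $J^2<0$, one has $|E_4|^3+|E_6|^2=1728|\eta|^{24}$. This reads
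\begin{equation}\label{disc}
 \lambda^2+\mu^3=\mu_0^3\,e^{6(\varphi(i)-\varphi)}\ge\mu_0^3>3 .
\end{equation}
Equation (\ref{dlog}) says $\partial\ln\mu=2(J/F-1)\,\partial\varphi$. On the
arc $J/F$ is positive and hence equals $\lambda/(\mu p)$. This gives $\dot\mu$.
Differentiating (\ref{disc}) and (\ref{riccati}) one then finds
\begin{equation}\label{system}
 \dot\mu=2\lambda-2\mu p,\qquad
 \dot\lambda=-3p\lambda-3\mu^2,\qquad
 \ddot p=-p\dot p-\lambda+\mu p .
\end{equation}
Differentiate the last equation. Use it again to eliminate $\lambda$, and use
(\ref{riccati}) to eliminate $\mu$. The result is
\begin{equation}\label{third}
 \frac{d}{ds}\left(e^{6\varphi}\ddot p\right)
 =e^{6\varphi}\left(9\dot p^2-11\dot p+3-3p^2\right).
\end{equation}
We now estimate $\gamma p\dot p+\ddot p$ for a constant $\gamma\le3$.

Where $\dot p\ge0$, (\ref{riccati}) gives $p\le1$ and $\mu\le1$, so $\lambda>1$
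by (\ref{disc}). Then
\begin{equation}
 \gamma p\dot p+\ddot p\le3p\dot p+\ddot p=p(1-p^2)-\lambda<0 .
\end{equation}
In particular $\ddot p<0$ at every zero of $\dot p$. So $\dot p$, which runs
from $1/2$ to $(1-\mu_0)/2$, changes sign exactly once.

Beyond this point $p$ decreases, so $p<1$ and the right hand side of
(\ref{third}) is positive. Since $\ddot p(i)=0$, it follows that $\ddot p<0$.
Thus $|\dot p|$ increases towards its final value $(\mu_0-1)/2<0.3$. Let $d$ be
the distance to $i$. The arc has length $\frac12\ln3<0.55$, so $p\le0.3\,d$ and
$3-3p^2>2.9$. Integrate (\ref{third}) up to $i$ and use that $\varphi$ and
$|\dot p|$ increase. This gives
\begin{equation}
 -\ddot p\ \ge\ d\,(2.9+11|\dot p|)\ >\ 19.8\,d\,|\dot p|\ \ge\ 66\,p\,|\dot p| .
\end{equation}

Both parts together show that on the whole arc
\begin{equation}\label{arc}
 \frac{d}{ds}\left(\gamma P+2\dot p\right)<0
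 \qquad\mbox{for}\quad -66\le\gamma\le3 .
\end{equation}
In particular $2\dot p$ decreases strictly from $1$ to $1-\mu_0$.


\section{Gaugino Condensation}

\subsection{The Chiral Representation of the Dilaton}

We use the modular invariant chiral dilaton $S$, which differs from the string
dilaton by $\delta\sum_I n_I\ln\eta^2(T^I)$. After elimination of the
condensates the superpotential is $\Omega(S)\prod_I\eta(T^I)^{-2n_I}$
[\ref{filq},\ref{lrw}], and the theory is specified by
\begin{equation}\label{G}
 G=\K(Y)+\Phi+\ln|\Omega|^2,\qquad Y=S+\bar S-\delta\Phi,\qquad
 \Omega=\sum_a c_a\,e^{-S/b_a}.
\end{equation}
With $\Phi_I=\partial\Phi/\partial T^I$ the K\"ahler metric is
\begin{equation}
 \K''\,\Big|dS-\delta\sum_I\Phi_I\,dT^I\Big|^2
 +(1+\delta\ell)\sum_I\frac{n_I\,|dT^I|^2}{(T^I+\bar T^I)^2}.
\end{equation}
Put $\alpha=\im S$ and ${\cal A}_m=\im\sum_I\Phi_I\,\partial_mT^I$. By
(\ref{legendre}) the bosonic lagrangian [\ref{sugra}] is
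\begin{align}
 \lagrange_{chiral}/e&=\lagrange_0
   -\frac{\ell}{k'}\,(\partial_m\alpha-\delta{\cal A}_m)^2-V,\label{Lchiral}\\
 \lagrange_0&=-\frac12{\cal R}-\frac{k'}{4\ell}(\partial_m\ell)^2
   -(1+\delta\ell)\sum_I\frac{n_I\,\partial_mT^I\partial^m\bar T^I}
   {(T^I+\bar T^I)^2}.
\end{align}
The metric is diagonal in the frame $\partial_S$,
$\partial_{T^I}+\delta\Phi_I\partial_S$. Acting on $G$, these vectors give
$\Omega'/\Omega-\ell$ and $\Phi_I(1+\delta\Omega'/\Omega)$. The potential
$e^G(G_iG^{i\bar j}G_{\bar j}-3)$ is therefore
\begin{equation}\label{V}
 V=e^{k+\Phi}\left\{\frac{k'}{\ell}\,|\Omega'-\ell\,\Omega|^2-3|\Omega|^2
   +\frac{|\Omega+\delta\,\Omega'|^2}{1+\delta\ell}\;\Pi\right\}.
\end{equation}
For $N=1$, $\delta=0$, $k=\ln\ell$ and one modulus this is the chiral potential
of [\ref{gl}].

\subsection{The Linear Representation of the Dilaton}

In the linear theory each gauge factor has a condensate
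$u_a=|u_a|e^{i\omega_a}$ and a vector $B_a^m$ dual to a three-form. We write
$B^m=\sum_aB^m_a$. The component lagrangian was obtained in
$U_K(1)$-superspace in [\ref{bgw}], eqs.\ (2.23), (2.24) and (2.34). In our
notation\footnote{The quantities $b$, $(1+f)/\ell$ and $1+\ell g_{(1)}$ of
[\ref{bgw}] are our $\delta$, $Y$ and $\ell k'$. Their condition (2.3) is the
first equation of (\ref{legendre}).}, with $\zeta_I=d\ln\eta/dT^I$, it reads
\begin{align}
 \lagrange_{linear}/e={}&\lagrange_0+\frac{k'}{4\ell}B^mB_m
   -\sum_ab_a\,\omega_a\nabla_mB^m_a-V_{linear}\nonumber\\
 &-\sum_{a,I}n_I\,B_a^m\,\im\left[\Big(\frac{\delta}{T^I+\bar T^I}
   +2(\delta-b_a)\zeta_I\Big)\partial_mT^I\right].\label{Llinear}
\end{align}
The potential is given by
\begin{equation}\label{Vlinear}
 16\,V_{linear}=\frac{k'}{\ell}\Big|\sum_a(1+b_a\ell)u_a\Big|^2
  -3\Big|\sum_ab_au_a\Big|^2
  +\frac{\Pi}{1+\delta\ell}\Big|\sum_a(\delta-b_a)u_a\Big|^2 .
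\end{equation}
The auxiliary fields fix the size of the condensates,
\begin{equation}\label{size}
 |u_a|^2=r_a^2\,\exp\Big(k+\Phi-\frac{Y+\delta\Phi}{b_a}\Big),
\end{equation}
with constants $r_a>0$. The phases $\omega_a$ and the vectors $B_a^m$ are varied
freely.

\subsection{Duality Transformation}

Replace the phases by
\begin{equation}
 \vartheta_a=-b_a\Big(\omega_a+2\sum_In_I\im\ln\eta(T^I)\Big),\qquad
 \alpha=\vartheta_1,\qquad\theta_a=\vartheta_a-\vartheta_1 .
\end{equation}
Use $\Phi_I=-n_I\,[\,(T^I+\bar T^I)^{-1}+2\zeta_I]$ and integrate by parts.
Then (\ref{Llinear}) becomes
\begin{equation}\label{first}
 \lagrange_0+\frac{k'}{4\ell}B^mB_m-B^m(\partial_m\alpha-\delta{\cal A}_m)
 -\sum_{a\ge2}B_a^m\,\partial_m\theta_a-V_{linear}.
\end{equation}
Take $B,B_2,\dots,B_N$ as independent fields. Variation with respect to them
and to the $\theta_a$ gives, for $a\ge2$,
\begin{equation}\label{eom}
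 B_m=\frac{2\ell}{k'}(\partial_m\alpha-\delta{\cal A}_m),\qquad
 \partial_m\theta_a=0,\qquad
 \nabla_mB^m_a=\frac{\partial V_{linear}}{\partial\theta_a}.
\end{equation}
The first equation is algebraic, and inserting it produces the axion kinetic
term of (\ref{Lchiral}). The second makes the $\theta_a$ constant. The third
can always be solved locally, and it fixes the three-form up to a closed form.
The $B_a$ with $a\ge2$ drop out of all other field equations.

It remains to compare the potentials. Define
\begin{equation}\label{map}
 S=\frac12(Y+\delta\Phi)+i\alpha,\qquad
 c_a=\frac14\,b_ar_a\,e^{-i\theta_a/b_a}.
\end{equation}
By (\ref{size}) one has $b_au_a=4e^{(k+\Phi)/2}c_ae^{-S/b_a}$, up to a phase
common to all $a$. Up to this phase,
\begin{equation}
 \sum_ab_au_a=4e^{(k+\Phi)/2}\,\Omega,\qquad
 \sum_au_a=-4e^{(k+\Phi)/2}\,\Omega' .
\end{equation}
So (\ref{Vlinear}) agrees with (\ref{V}) term by term.

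{\em The local bosonic solutions of the linear theory are thus, up to gauge
transformations of the three-forms, those of the chiral theories (\ref{G}) with
$|c_a|=b_ar_a/4$. The $N-1$ relative phases of the $c_a$ are integration
constants.}

That three-forms turn vacuum angles into integration constants is familiar from
[\ref{ant}]. Here it means that $V_{linear}$ has to be extremized at fixed
$\theta_a$. The next section holds for all values of the $c_a$. It therefore
applies to the chiral theory and to every sector of the linear theory.


\section{Supersymmetry Breaking}

We use the coordinates $\ell,\alpha,\tau^I$ and may take all $\tau^I$ in
$\bar D$. By a minimum we mean a local minimum of $V$, not necessarily strict.

\subsection{Stationary Points}

The potential (\ref{V}) has the form
\begin{equation}
 V=V_0(\ell,\alpha,\Phi)+V_1(\ell,\alpha,\Phi)\,\Pi,\qquad
 V_1=e^{k+\Phi}\,\frac{|\Omega+\delta\,\Omega'|^2}{1+\delta\ell}\ge0 .
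\end{equation}
The second term is the contribution of the moduli F-terms. Where $V_1\neq0$ we
define the real function
\begin{equation}
 \nu=\frac1{V_1}\Big(\frac{\partial V_0}{\partial\Phi}
   +\frac{\partial V_1}{\partial\Phi}\,\Pi\Big).
\end{equation}
Then (\ref{dP}) gives
\begin{equation}\label{dV}
 \frac{\partial V}{\partial\tau^I}
 =n_IV_1\,(\nu+1-P+P\chi)\,\partial\varphi\,\Big|_{\tau^I}.
\end{equation}
In $D$ one has $\partial\varphi\ne0$, and by (\ref{key}) the bracket has the
positive imaginary part $P\im\chi$. So (\ref{dV}) cannot vanish in $D$.

{\em At every stationary point with $V_1\ne0$, each modulus lies on the
boundary of the fundamental domain or on its symmetry axis. This holds for all
$N$, $c_a$, $\delta$ and $k(\ell)$.}

This is the conjecture of [\ref{cfilq}] for the Dedekind thresholds. The
condition $V_1\ne0$ removes only a degenerate case. At a zero of $V_1$ its
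gradient vanishes too. A stationary point then either has all moduli
self-dual, or it has $\partial V_0/\partial\Phi=0$. In the second case the
whole level set of $\Phi$ is stationary, and the moduli are not fixed.

\subsection{Minima}

Consider a point with $V_1\ne0$ which is a minimum in the moduli at fixed
$\ell$ and $\alpha$. Every minimum of $V$ with $V_1\neq0$ is such a point.

No modulus can lie on the edge, since by (\ref{edge}) one could lower $\Pi$ at
fixed $\Phi$. If one modulus is moved along the axis or the arc, (\ref{riccati})
and (\ref{dV}) give
\begin{equation}\label{dVds}
 \frac{dV}{ds}=n_IV_1\,p\,(\nu+2\dot p),\qquad p>0 .
\end{equation}
This restricts each of the four remaining positions.

\begin{itemize}
\item A modulus on the axis has $2\dot p=-\nu$. By (\ref{axis}) this requires
$\nu<-1-\mu_0$, and $\nu$ determines the modulus uniquely.
\item A modulus on the arc also has $2\dot p=-\nu$. By (\ref{arc}) this
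requires $-1<\nu<\mu_0-1$.
\item For a modulus at $i$, the potential must not decrease into the axis or
into the arc. This requires $-1-\mu_0\le\nu\le\mu_0-1$.
\item For a modulus at $\rho$ one needs $\nu\ge-1$ in the same way. Equality is
excluded. Indeed, along the arc $\nu$ changes only at order $s^2$, while
$2\dot p$ decreases linearly because $\ddot p(\rho)=-\lambda(\rho)<0$.
\end{itemize}

Moreover, two moduli cannot both lie on the arc. There
$d^2P/d\varphi^2=2\ddot p/p<0$ by (\ref{arc}), so one could lower $\Pi$ by
moving them in opposite directions at fixed $\Phi$.

Since $\nu$ is the same for all moduli, {\em every minimum with $V_1\ne0$ is of
one of the following types.}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l|}
\hline
$\nu<-1-\mu_0$ & all $T^I$ equal, real and $>1$, with $2\dot p=-\nu$\\
\hline
$-1-\mu_0\le\nu\le-1$ & all $\tau^I=i$\\
\hline
$-1<\nu\le\mu_0-1$ & $\tau^I\in\{i,\rho\}$, except at most one on the arc\\
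\hline
$\nu>\mu_0-1$ & all $\tau^I=\rho$\\
\hline
\end{tabular}
\end{center}

The exception in the third row can often be removed. Suppose that $V_0$ and
$V_1$ depend on $\Phi$ only through a common factor $e^{\kappa\Phi}$. Then
$\nu=\kappa(V_0/V_1+\Pi)$, and along the arc
\begin{equation}\label{mono}
 \nu+2\dot p=\mbox{const}+\kappa n_IP+2\dot p .
\end{equation}
For $-22\le\kappa\le1$ this decreases strictly, by (\ref{arc}). By (\ref{dVds})
a stationary point on the arc is then a strict maximum along it. Now $\kappa=1$
if $\delta=0$, and $\kappa=1-\delta/b_1$ if $N=1$.

{\em So the arc does not occur for $\delta=0$ and any $N$, nor for $N=1$ and
$0\le\delta\le23\,b_1$.} The second range contains every pure gauge group with
$0\le\delta\le C(E_8)/8\pi^2$, because then $\delta/b_1\le15$.

\subsection{Vanishing Green--Schwarz Term}

Let $\delta=0$ and $\Omega\ne0$. With $m_{3/2}^2=e^G$ one has
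\begin{equation}
 V=m_{3/2}^2\,(A+\Pi-3),\qquad
 A=\frac{k'}{\ell}\,\Big|\frac{\Omega'}{\Omega}-\ell\Big|^2,\qquad
 \nu=\frac{V}{m_{3/2}^2}.
\end{equation}
The number $A\ge0$ measures the dilaton F-term and does not depend on the
moduli.

In the first row of the table above $\Pi=3p^2$, so that
\begin{equation}\label{TA}
 A=3-3p^2-2\dot p .
\end{equation}
By (\ref{axis}) the right hand side decreases strictly from $2-\mu_0$ to
$-\infty$ along the axis. So (\ref{TA}) has exactly one solution $T(A)>1$ if
$A<2-\mu_0$, and none otherwise. In the other rows $\Pi=0$ and $A=\nu+3$. The
point $i$ is now excluded at $\nu=\mu_0-1$. Indeed (\ref{mono}) then vanishes
at $i$ and is positive on the arc, so $V$ increases towards $i$.

The remaining candidates are really minima. For $A\le2$ and for $A\ge2+\mu_0$
there is only one candidate. It is the absolute minimum, which exists because
$V\to+\infty$ when any $\im\tau^I\to\infty$. For $2<A<2+\mu_0$ all moduli are
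self-dual, and the Hessian does not mix them. Its eigenvalues are
$n_IV_1\,h\,(\nu+2h)$, where $h$ is an eigenvalue of the Hessian of $\varphi$.
For $h=1/2$ and $h=(1\pm\mu_0)/2$ they are all positive.

{\em For $\delta=0$ and a fixed dilaton with $\Omega\neq0$, the complete list
of minima in the moduli is therefore the following.}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l|}
\hline
$0\le A<2-\mu_0$ & all $T^I=T(A)$\\
\hline
$2-\mu_0\le A\le2$ & all $\tau^I=i$\\
\hline
$2<A<2+\mu_0$ & every choice of $\tau^I\in\{i,\rho\}$\\
\hline
$A\ge2+\mu_0$ & all $\tau^I=\rho$\\
\hline
\end{tabular}
\end{center}

The upper limit $2+\mu_0=3.596\ldots$ for the stability of $\tau=i$ agrees with
the local analysis of [\ref{lrw},\ref{kw}]. The point $T(0)$ is the minimum of
[\ref{filq}], found numerically at $1.235$ [\ref{npp}]. The list shows that
there are no others, also for three independent moduli.

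Two consequences hold for every $k(\ell)$ and every $N$. First, each minimum
with $m_{3/2}\ne0$ breaks supersymmetry, because $A=0$ forces $\Pi>0$. Second,
the moduli take part in the breaking exactly when $V<-(1+\mu_0)\,m_{3/2}^2$,
and by (\ref{TA}) their share is always bounded:
\begin{equation}\label{Pibound}
 \Pi<2-\mu_0<1 .
\end{equation}

\subsection{The Tree-Level K\"ahler Potential}

Let now $\delta=0$ and $k=\ln\ell$, as in [\ref{gl}], but keep $N$ arbitrary.
With $Y=S+\bar S$ one has
\begin{equation}
 V=e^\Phi U,\qquad U=\frac{|f|^2+(\Pi-3)|\Omega|^2}{Y},\qquad
 f=Y\Omega'-\Omega .
\end{equation}
Since $\partial_Sf=Y\Omega''$ and $\partial_{\bar S}f=\Omega'=(f+\Omega)/Y$,
\begin{align}
 \partial_SU&=\Omega''\bar f+(\Pi-2)\,\frac{f\,\bar\Omega}{Y^2},\label{dU}\\
 \partial_S\partial_{\bar S}U&=Y|\Omega''|^2
   +(\Pi-2)\,\frac{|f|^2+|\Omega|^2}{Y^3}.
\end{align}
At a stationary point with $f\ne0$ the first line gives
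$Y^2|\Omega''|=|\Pi-2|\,|\Omega|$. The second line then becomes
\begin{equation}\label{trace}
 Y^2\,\partial_S\partial_{\bar S}V=(\Pi-2)\,\big(V+2m_{3/2}^2\big).
\end{equation}
At a minimum this must be non-negative. Trace conditions of this kind were used
in [\ref{lrw},\ref{grs}]. The new input is the global bound (\ref{Pibound}).

If $\Omega\ne0$ and $f\ne0$, then (\ref{Pibound}) and (\ref{trace}) give
$V\le-2m_{3/2}^2$. If $\Omega\neq0$ and $f=0$, then
$V=(\Pi-3)m_{3/2}^2<-2m_{3/2}^2$. If $\Omega=0$ and $f\ne0$, then
$V=e^\Phi|f|^2/Y>0$. Stationarity in the moduli forces $\Pi=0$, so
(\ref{trace}) is negative and this is no minimum. If $\Omega=f=0$,
supersymmetry is unbroken and $V=m_{3/2}=0$.

{\em For any number of condensates and in both representations, every minimum
therefore satisfies}
\begin{equation}\label{bound}
 V\le-2\,m_{3/2}^2 .
\end{equation}
{\em There is no de~Sitter minimum, and no Minkowski minimum with broken
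supersymmetry.}

The constant in (\ref{bound}) is optimal. With four distinct $b_a$ the values of
$\Omega,\dots,\Omega'''$ at a point can be prescribed, since the equations for
the $c_a$ form a Vandermonde system. Put all $\tau^I=i$ and choose $\Omega'$
such that $2-\mu_0<A<1$. Choose $\Omega''$ such that (\ref{dU}) vanishes, and
$\Omega'''$ such that $\partial_S^2U=0$. Then (\ref{trace}) is positive, the
mixed derivatives vanish and the moduli block is positive. This is a
non-degenerate minimum, and $V/m_{3/2}^2=A-3$ is as close to $-2$ as one likes.

The form of the threshold corrections is essential as well. To see this, take
one modulus and the superpotential $\Omega(S)H(j)/\eta^6$ of
[\ref{cfilq},\ref{lrw}], with a polynomial $H$. We adjust its derivatives at
one point, following the method of [\ref{grs}]. The potential is
$e^G(X_1(S)+X_3(T)-3)$, where
\begin{equation}
 X_n(z)=\frac{|q|^2}{n},\qquad q=Zg(z)-n,\qquad Z=z+\bar z ,
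\end{equation}
and $g$ is the logarithmic derivative of the corresponding factor of the
superpotential. For $q\ne0$ choose $g'$ such that $X_n$ is stationary, that is
$(g+Zg')\bar q+q\bar g=0$. Choose $g''$ such that $\partial_z^2X_n=0$. Then
\begin{equation}
 \partial_z\partial_{\bar z}X_n
 =\frac1n\Big(2|g|^2-\frac4Z\re(g\bar q)\Big)=\frac{2\,(n-X_n)}{Z^2}.
\end{equation}
So $X_n$ can be given a non-degenerate minimum with any value in $(0,n)$. The
required derivatives are realized by four condensates and by a cubic $H$ with
complex coefficients, at any point where $dj/dT\ne0$. The values $X_1=1/2$ and
$X_3=5/2$ give a non-degenerate Minkowski minimum. For
$X_1=1/2+\varepsilon$ with small $\varepsilon>0$ the minimum persists and has
$V>0$.

{\em De~Sitter minima with both F-terms non-zero thus exist for the tree-level
K\"ahler potential once the $j$-function is admitted.} This is a statement about
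the effective theory. We do not claim that these coefficients arise from a
string compactification.


\section{Conclusions}

The chiral and the linear representation of the dilaton have the same vacua for
any number of gaugino condensates, and for Dedekind thresholds these vacua can
be located without numerical work. Equation (\ref{pde}) confines all stationary
points with $V_1\ne0$ to the boundary and the symmetry axis of the fundamental
domain, for every Green--Schwarz coefficient and every dilaton K\"ahler
potential. Without Green--Schwarz term the minima in the moduli are completely
classified by the size of the dilaton F-term. For the tree-level K\"ahler
potential they obey $V\le-2m_{3/2}^2$, so that the de~Sitter case left open in
[\ref{lrw}] does not occur. It does occur for thresholds containing $j$.

The analysis concerns the classical bosonic equations of the effective theory
and local minima of its potential. Anti-de~Sitter saddle points allowed by the
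Breitenlohner--Freedman bound are located by section 5.1 but have not been
classified. Two questions remain open for several condensates with
$\delta\ne0$: whether one modulus can have a minimum on the arc, and what
replaces the bound (\ref{bound}).


\section*{References}
\begin{enumerate}
\item\label{linear}
S.~Ferrara, J.~Wess and B.~Zumino, Phys. Lett. {\bf B51} (1974) 239;\\
S.~Cecotti, S.~Ferrara and M.~Villasante, Int. J. Mod. Phys. {\bf A2} (1987) 1839.
\item\label{gaugino}
J.P.~Derendinger, L.E.~Ib\'a\~nez and H.P.~Nilles, Phys. Lett. {\bf B155} (1985) 65;\\
M.~Dine, R.~Rohm, N.~Seiberg and E.~Witten, Phys. Lett. {\bf B156} (1985) 55.
\item\label{filq}
A.~Font, L.E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, Phys. Lett. {\bf B245} (1990) 401;\\
S.~Ferrara, N.~Magnoli, T.R.~Taylor and G.~Veneziano, Phys. Lett. {\bf B245} (1990) 409.
\item\label{gl}
I.~Gaida and D.~L\"ust, hep-th/9412079.
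\item\label{bdqq}
C.P.~Burgess, J.P.~Derendinger, F.~Quevedo and M.~Quir\'os, Phys. Lett. {\bf B348}
(1995) 428, hep-th/9501065;\\
P.~Bin\'etruy, M.K.~Gaillard and T.R.~Taylor, Nucl. Phys. {\bf B455} (1995) 97,
hep-th/9504143.
\item\label{bgw}
P.~Bin\'etruy, M.K.~Gaillard and Y.-Y.~Wu, Nucl. Phys. {\bf B493} (1997) 27,
hep-th/9611149.
\item\label{gn}
J.~Giedt and B.D.~Nelson, hep-th/0307224.
\item\label{cfilq}
M.~Cveti\v c, A.~Font, L.E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, Nucl. Phys.
{\bf B361} (1991) 194.
\item\label{lrw}
J.M.~Leedom, N.~Righi and A.~Westphal, arXiv:2212.03876; for the extension to
genus two see arXiv:2605.05322.
\item\label{kw}
S.F.~King and X.~Wang, arXiv:2310.10369.
\item\label{num}
D.~Bailin, G.V.~Kraniotis and A.~Love, hep-th/9705244;\\
E.~Gonzalo, L.E.~Ib\'a\~nez and A.M.~Uranga, arXiv:1812.06520.
\item\label{npp}
P.P.~Novichkov, J.T.~Penedo and S.T.~Petcov, arXiv:2201.02020.
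\item\label{iib}
{\em Type IIB moduli space and its symmetry points from the four-graviton
amplitude}, arXiv:2612.11903.
\item\label{loop}
L.~Dixon, V.~Kaplunovsky and J.~Louis, Nucl. Phys. {\bf B355} (1991) 649;\\
J.P.~Derendinger, S.~Ferrara, C.~Kounnas and F.~Zwirner, Nucl. Phys. {\bf B372}
(1992) 145.
\item\label{zagier}
D.~Zagier, {\em Elliptic modular forms and their applications}, in: The 1-2-3 of
Modular Forms, Springer (2008).
\item\label{sugra}
E.~Cremmer, S.~Ferrara, L.~Girardello and A.~Van~Proeyen, Nucl. Phys. {\bf B212}
(1983) 413.
\item\label{ant}
A.~Aurilia, H.~Nicolai and P.K.~Townsend, Nucl. Phys. {\bf B176} (1980) 509.
\item\label{grs}
M.~G\'omez-Reino and C.A.~Scrucca, hep-th/0602246;\\
L.~Covi, M.~G\'omez-Reino, C.~Gross, G.A.~Palma and C.A.~Scrucca, arXiv:0812.3864.
\end{enumerate}

\end{document}
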